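\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sr}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Landau equation with heavy tails]{Landau equation near Maxwellians with heavy tails and infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Landau equation on the torus, for very soft and Coulomb potentials, with an initial datum close to a Maxwellian in $L^\infty(\la v\ra^k)$. We obtain global solutions for every $k>3$, which is the condition for finite mass; the earlier perturbative theory requires finite energy. The solution approaches a Maxwellian with time-dependent parameters, whose temperature we compute to leading order from the initial datum. A tail of size $|v|^{-k}$ makes the temperature grow like $t^{(5-k)/|\gamma|}$ if $k<5$, and like $\log t$ if $k=5$. If $k>5$, the solution is unique and converges to the equilibrium at the optimal rate $t^{-(k-5)/|\gamma|}$.
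\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Landau equation}
Let $F=F(t,x,v)\ge0$ be the density of a plasma, with $t\ge0$, $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. We consider the Cauchy problem
\begin{equation}\label{eq:landau}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0)=F_0,
\end{equation}
where, with convolutions and derivatives taken in $v$,
\[
Q(g,f)=\nabla\cdot\{(a*g)\nabla f-(b*g)f\}=(a*g):D^2f-(c*g)f .
\]
The kernels are
\[
a(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z)=-2|z|^\gamma z,\qquad c=\nabla\cdot b,
\]
so that $c=-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$ and $c=-8\pi\delta_0$ if $\gamma=-3$. Throughout the paper
\[
-3\le\gamma<-2,\qquad \nu:=|\gamma|,
\]
and $\gamma=-3$ is the Coulomb case. Smooth and rapidly decaying solutions conserve mass, momentum and energy, and their entropy $\iint F\log F$ does not increase. The Maxwellians
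\[
\MM_{\rho,u,T}(v)=\frac{\rho}{T^{3/2}}\,\mu\Big(\frac{v-u}{\sqrt T}\Big),\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},
\]
are stationary solutions.

\subsection{Main results}
We write $\|f\|_{L^p(m)}=\|mf\|_{L^p}$ and $\la v\ra=(1+|v|^2)^{1/2}$. The space $L^\infty(\la v\ra^k)$ consists of functions of finite mass exactly when $k>3$, and of finite energy exactly when $k>5$. We set
\[
R=R(t):=(1+t)^{1/\nu},\qquad \mathfrak m:=\iint F_0\,dx\,dv .
\]
Up to a constant, $R(t)$ is the initial speed of the particles that collisions bring to rest at time $t$.

\begin{thm}\label{thm:main}
Let $k>3$. There are $\eps_0,C>0$, depending only on $k$ and $\gamma$, with the following property. If $F_0\ge0$ and
\[
\eps:=\|F_0-\mu\|_{L^\infty_{x,v}(\la v\ra^k)}\le\eps_0,
\]
then \eqref{eq:landau} has a global weak solution $F$, continuous for $t>0$, which satisfies \textup{(i)} and \textup{(ii)} below.

\textup{(i)} There are Lipschitz functions $(\rho,u,T)$ of time, equal to $(1,0,1)$ at $t=0$, such that, with $\MM=\MM_{\rho,u,T}$ and $\omega=(T+|v-u|^2)^{1/2}$,
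\begin{equation}\label{eq:pointwise}
|F(t,x,v)-\MM(t,v)|\le C\eps\,\omega^{-(5+\gamma)}(\omega+R)^{-(k-5-\gamma)},
\end{equation}
\begin{equation}\label{eq:param}
\tfrac12\le\sqrt T\le2R,\quad |\rho-\mathfrak m|\le C\eps R^{3-k},\quad |\dot u|\le C\eps R^{4+\gamma-k},\quad |\dot T|\le C\eps R^{5+\gamma-k}.
\end{equation}
In particular
\begin{equation}\label{eq:L1}
\|F(t)-\MM(t)\|_{L^1_vL^\infty_x}+T^{3/2}\|F(t)-\MM(t)\|_{L^\infty_{x,v}}\le C\eps\,(1+t)^{-\frac{k-3}\nu}.
\end{equation}

\textup{(ii)} If $k>5$, then $\sup_t\|F(t)-\mu\|_{L^\infty(\la v\ra^k)}\le C\eps$, and $F$ is the only weak solution for which this supremum is at most $C\eps_0$. If moreover $F_0$ has the mass, momentum and energy of $\mu$, then
\begin{equation}\label{eq:rate}
\|F(t)-\mu\|_{L^1_{x,v}\cap L^\infty_{x,v}}\le C\eps\,(1+t)^{-\frac{k-5}\nu}.
\end{equation}
\end{thm}

\begin{rem}
The condition $k>3$ is optimal for \eqref{eq:L1}, since for $k\le3$ the mass can be infinite. We do not prove uniqueness when $3<k\le5$. The constants come from a compactness argument and are not explicit.
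\end{rem}

We now compare this statement with earlier work.

For the spatially homogeneous equation, Guillen and Silvestre \cite{GS} proved that smooth solutions do not blow up, and rates of convergence for large data are given in \cite{CDH}. These results concern solutions of finite energy. Solutions of infinite energy are known for the homogeneous Boltzmann equation with Maxwell molecules \cite{BC,CK}.

For the inhomogeneous equation, the perturbative theory starts with Guo \cite{Guo} and Strain and Guo \cite{SG}, for perturbations with Gaussian decay; see also \cite{DLSS,KGH,OW}. Polynomial tails were reached by Carrapatoso and Mischler \cite[Theorem 1.1]{CM}. They prove existence and uniqueness for data small in $H^2_xL^2_v(\la v\ra^l)$, $l>7/2$, with decay $t^{-r}$ for every $r<(l-7/2)/\nu$. In \cite{CM2} the same authors treat bounded domains and data small in $L^\infty(\la v\ra^k)$, $k>k_0>8+\gamma$. There they obtain existence and the rate $(\log t/t)^{(k-k_0)/\nu}$, but not uniqueness. Chen, Nguyen and Yang \cite{CNY} allow scaling-critical local singularities in the whole space, with velocity weights of very high order. All these hypotheses imply that the energy density is finite, as does the condition $k>\max\{5,15/(5+\gamma)\}$ in the local theory of \cite{HST2}. Uniqueness at low regularity is studied in \cite{HST2,AGS,Wang}.

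Theorem \ref{thm:main} lowers the required decay from finite energy to finite mass. In the scale of \cite{CM}, where $l$ corresponds to $k-3/2$, this means going from $7/2$ to $3/2$. To our knowledge it is the first global result for \eqref{eq:landau} with very soft or Coulomb potentials and infinite energy. When the energy is finite, it removes the loss in the rates of \cite{CM,CM2}, and it gives uniqueness without any regularity of $F_0$. As far as local regularity is concerned, $L^\infty_{x,v}$ and $H^2_xL^2_v$ are not comparable: we use no derivative, but we need a bounded datum. We do not consider exponential weights.

\smallskip
Our second result identifies the temperature. Define
\begin{equation}\label{eq:E}
\EE(t):=\iint\Big[|v|^2-\big(|v|^\nu-2\nu t\big)_+^{2/\nu}\Big]F_0(x,v)\,dx\,dv .
\end{equation}
The bracket is bounded in $v$, so $\EE(t)$ is finite. It is the energy lost up to time $t$ by particles that slow down according to $\frac d{dt}|v|^\nu=-2\nu$. For $\gamma=-3$ this is the classical friction law for a fast particle in a plasma \cite{Tru}.

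\begin{thm}\label{thm:T}
In the setting of Theorem \ref{thm:main}, assume that $\mathfrak m=1$ and, if $k>4$, that $\iint vF_0=0$. Then
\[
3T(t)=\EE(t)+o\big(t^{\frac{5-k}\nu}\big)\qquad\text{as }t\to\infty .
\]
\end{thm}

\begin{cor}[Power-law tails]\label{cor:tails}
Assume in addition that $\int_{\T^3}F_0\,dx\sim A|v|^{-k}$ as $|v|\to\infty$, with $A>0$. For $k\ne5$ put
\[
\kappa:=\frac{8\pi A\,(2\nu)^{\frac{5-k}\nu}}{3\nu(5-k)}\;\frac{\Gamma(\frac2\nu)\,\Gamma(1+\frac{k-5}\nu)}{\Gamma(1+\frac{k-3}\nu)} .
\]
Then, as $t\to\infty$:

\textup{(a)} If $3<k<5$, then $T(t)\sim\kappa\,t^{(5-k)/\nu}$. If $k=5$, then $T(t)\sim\frac{4\pi A}{3\nu}\log t$. In both cases $\|F(t)\|_{L^\infty}\to0$.

\textup{(b)} If $k>5$ and $\iint|v|^2F_0=3$, then
\[
t^{\frac{k-5}\nu}\,(F(t)-\mu)\longrightarrow\kappa\,\frac{|v|^2-3}2\,\mu\qquad\text{in }L^1_{x,v}\cap L^\infty_{x,v}.
\]
\end{cor}

Convex combinations of a multiple of $\la v\ra^{-k}$ and a Maxwellian close to $\mu$ give such data, with $\eps$ as small as we wish. So the condition $k>5$ is necessary for the stability of a fixed Maxwellian in this scale, and the exponent in \eqref{eq:rate} is optimal. For the Boltzmann equation with soft potentials, lower bounds on the rate in terms of the energy tail are due to Carlen, Carvalho and Lu \cite{CCL}; see also \cite{CHJ}.

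\subsection{Overview of the proof}
When the energy is infinite, the radial part of $a*(F-\mu)$ is in general much larger at infinity than that of $a*\mu$. The nonlinear term is then not controlled by the linear dissipation, on which the energy method of \cite{CM} relies. We keep the whole operator $Q(F,\cdot)$ as principal part and use the maximum principle. Polynomial barriers only need an isotropic bound on $a*(F-\MM)$, and finite mass provides it. Such barriers have been used for the Landau equation in \cite{CSS,HST2}. Ours follow the Maxwellian and encode the slowing down of fast particles.

We split $F$ into a tail $H$ and a bulk $B$, in the spirit of \cite{Caf,GMM,CM}. The tail is absorbed near the centre of the Maxwellian, and what is absorbed feeds the bulk. The bulk has finite energy, and $\MM$ is the Maxwellian with the same moments. Maxwellians with growing temperature also appear in problems with an external forcing \cite{Kep,HHJW}; here the heat comes from the tail.

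It remains to bound $B-\MM$ near the centre. We argue by blow-up. In the natural variables the torus has side $T^{-(1+\nu)/2}$, which may tend to zero, but the local H\"older estimate of \cite{GIMV} does not depend on the period. The limit is an ancient solution of the linearized equation on a fixed torus, and the semigroup decay of \cite{CM} forces it to vanish.

Uniqueness is proved by duality, and Theorem \ref{thm:T} by testing the equation against a smoothed version of the bracket in \eqref{eq:E}.

\subsection{Notations and definitions}
Unless stated otherwise, constants depend only on $k$ and $\gamma$. We write $f_*=f(v_*)$. A \emph{weak solution} is a function $F\ge0$ in $L^\infty_{\rm loc}([0,\infty);L^\infty(\la v\ra^k))$ such that
\begin{equation}\label{eq:weak}
\iiint F\big\{\partial_t\varphi+v\cdot\nabla_x\varphi+(a*F):D^2\varphi+2(b*F)\cdot\nabla\varphi\big\}+\iint F_0\,\varphi(0)=0
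\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$. A function of $(t,x,v)$ is \emph{regular} if it is smooth up to the initial time and all its derivatives decay faster than any power of $|v|$, locally uniformly in $t$. We fix the exponents
\[
p:=\gamma+\tfrac72,\qquad q:=k-5-\gamma\in(0,k-2],\qquad N:=k+3 .
\]
We often use the scaling of $Q$: if $v=u+\theta w$, $f(v)=\theta^{-3}\tilde f(w)$ and $h(v)=\tilde h(w)$, then
\begin{equation}\label{eq:scaling}
Q(f,h)(v)=\theta^\gamma Q(\tilde f,\tilde h)(w).
\end{equation}

\subsection{Structure of the paper}
Section \ref{sec:lin} contains the results we quote and two properties of the linearized operator. In Section \ref{sec:fact} we split the solution and prove a comparison principle. The a priori estimates are in Section \ref{sec:decay}. Theorem \ref{thm:main} is proved in Section \ref{sec:stab}, and Theorem \ref{thm:T} and its corollary in Section \ref{sec:T}.

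\section{Linearized operator}\label{sec:lin}

\subsection{Known results}
Let $\bar a=a*\mu$ and $P=\bar a^{1/2}$. The following facts are contained in \cite[Lemmas 2.1, 4.1 and 4.2]{CM}.

\begin{lem}\label{lem:coef}
\textup{(a)} The matrix $\bar a$ is smooth and bounded with all its derivatives. It has an eigenvalue $\ell_1>0$ in the direction of $v$ and an eigenvalue $\ell_2>0$ on $v^\perp$. As $|v|\to\infty$,
\[
\ell_1\sim2|v|^\gamma,\qquad\ell_2\sim|v|^{\gamma+2},\qquad -c*\mu=\big(2(\gamma+3)+o(1)\big)|v|^\gamma .
\]

\textup{(b)} If $l>3$, then $\la v\ra^{-2}|a*f|+\la v\ra^{-1}|b*f|+|c*f|\le C_l\la v\ra^\gamma\|f\|_{L^\infty(\la v\ra^l)}$.

\textup{(c)} If $l>7/2$, then $|a*f|+|(a*f)v|+|(a*f)v\cdot v|\le C_l\la v\ra^{\gamma+2}\|f\|_{L^2(\la v\ra^l)}$. By \textup{(a)}, it follows that $|P^{-1}(a*f)P^{-1}|\le C_l\|f\|_{L^2(\la v\ra^l)}$.
\end{lem}

Consider the linearized equation
\begin{equation}\label{eq:lin}
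\partial_th+v\cdot\nabla_xh=Q(\mu,h)+Q(h,\mu)
\end{equation}
on a torus of side $L>0$, and let $S(t)$ be its semigroup.

\begin{thm}[{\cite[Theorem 6.9]{CM}}]\label{thm:CM}
If $l>2$ and $\iint(1,v,|v|^2)h\,dx\,dv=0$, then
\[
\|S(t)h\|_{H^2_xL^2_v(\la v\ra)}\le C_{l,L}\,\la t\ra^{-\frac{l-2}\nu}\|h\|_{H^2_xL^2_v(\la v\ra^l)} .
\]
\end{thm}

In \cite{CM} the side is normalized to $1$. It enters the proof only through the Poincar\'e constant, and we need no uniformity in $L$.

\begin{thm}[\cite{GIMV}]\label{thm:GIMV}
Let $h$, with $\nabla_vh\in L^2_{\rm loc}$, be a weak solution of
\[
\partial_th+v\cdot\nabla_xh=\nabla_v\cdot(\mathsf A\nabla_vh)+\mathsf b\cdot\nabla_vh+\mathsf s
\]
in $(t_0,t_1]\times\R^3\times\R^3$, where $\mathsf A$ is symmetric and positive and $\mathsf A,\mathsf A^{-1},\mathsf b,\mathsf s,h$ are locally bounded. Then $h$ is H\"older continuous on each compact subset. The exponent and the norm are controlled by these bounds on a larger compact subset.
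\end{thm}

\begin{thm}[\cite{HST1,HST2}]\label{thm:HST}
Let $F_0\ge0$ be smooth on $\T^3\times\R^3$, positive for $|v|\le1$, and equal to $\mu$ for large $|v|$. Then \eqref{eq:landau} has a regular solution $F\ge0$ on a maximal interval $[0,t^*)$. If $t^*<\infty$, then $\|F(t)\|_{L^\infty_xL^1_v}+\|F(t)\|_{L^\infty}$ is unbounded on $[0,t^*)$.
\end{thm}

Existence, smoothness for $t>0$, continuation and uniqueness (hence periodicity) are Theorems 1.2--1.4 of \cite{HST2}. Smoothness up to $t=0$ follows from \cite[Theorem 1.1]{HST1}.

Finally, for every constant positive symmetric matrix $P_0$ and every $\varphi\in C_c^\infty(\R\times\T^3\times\R^3)$,
\begin{equation}\label{eq:bouchut}
\|P_0D^2_v\varphi\,P_0\|_{L^2}\le C\,\|(\partial_t+v\cdot\nabla_x+P_0^2:D_v^2)\varphi\|_{L^2},
\end{equation}
with an absolute constant $C$. For $x\in\R^3$, this is \cite[Theorem 1.5]{Bou} after the change of variables $(t,x,v)\mapsto(-t,-P_0^{-1}x,P_0^{-1}v)$. The periodic case follows by multiplying $\varphi$ by a cutoff in $x$ whose radius tends to infinity.

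\subsection{Dissipative properties of $Q(\mu,\cdot)$}

\begin{lem}\label{lem:barrier}
Let $\alpha>\gamma+3$, $\beta\ge0$ and $d=\alpha-\gamma-3$. There are $M=M(\alpha,\beta)\ge1$ and $C$ such that, for all $\xi\ge0$ and $\rho\in[\frac12,2]$, the function $\psi(w)=\la w\ra^{-\alpha}(\la w\ra^\nu+\xi)^{-\beta/\nu}$ satisfies
\[
|D^2\psi|\le C\la w\ra^{-2}\psi,\qquad Q(\rho\mu,\psi)\le\Big(-\frac d2\la w\ra^\gamma+M\one_{|w|\le M}\Big)\psi .
\]
\end{lem}

\begin{proof}
Write $\psi=\Phi(s)$ with $s=\la w\ra$. Uniformly in $\xi$, we have $\alpha\Phi\le-s\Phi'\le(\alpha+\beta)\Phi$ and $s^2|\Phi''|\le C\Phi$. The first bound follows from
\[
D^2\psi=\frac{\Phi'}sI+\Big(\frac{\Phi''}{s^2}-\frac{\Phi'}{s^3}\Big)w\otimes w .
\]
By the same formula and Lemma \ref{lem:coef}(a),
\[
Q(\mu,\psi)\le\big\{-\alpha s^{-2}(\ell_1+2\ell_2)+Cs^{-2}\ell_1-c*\mu\big\}\psi=(-2d+o(1))\,s^\gamma\psi
\]
as $|w|\to\infty$. The expression in braces is bounded and does not depend on $\xi$.
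\end{proof}

\subsection{Ancient solutions}

\begin{lem}\label{lem:liouville}
Let $h$ be continuous on $(-\infty,0]\times(\R/L\mathbb Z)^3\times\R^3$ and solve \eqref{eq:lin} in the sense of distributions. Assume that $|h|\le C\la t\ra^{q/\nu}\la v\ra^{-N}$ and that $\iint(1,v,|v|^2)h\,dx\,dv=0$ for all $t$. Then $h=0$.
\end{lem}

\begin{proof}
After a mollification in $x$, we may assume that $\|h(t)\|_{H^2_xL^2_v(\la v\ra^{N-2})}\le C\la t\ra^{q/\nu}$.

Solutions of the Cauchy problem for \eqref{eq:lin} are unique in $L^\infty_{\rm loc}L^2(\la v\ra^2)$. Indeed, each Fourier mode in $x$ solves a parabolic equation with smooth and locally elliptic coefficients, so the energy estimate with a cutoff in $v$ is legitimate. The cutoff can be removed by Lemma \ref{lem:coef}(a), and $Q(\cdot,\mu)$ is bounded on $L^2(\la v\ra^2)$.

Hence $h(t)=S(t-s)h(s)$ for $s<t$, and Theorem \ref{thm:CM} gives
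\[
\|h(t)\|_{L^2}\le C\la t-s\ra^{-(N-4)/\nu}\la s\ra^{q/\nu}.
\]
Since $N-4=k-1>q$, the right-hand side tends to $0$ as $s\to-\infty$.
\end{proof}

\section{Factorization of the solution}\label{sec:fact}

In Sections \ref{sec:fact} and \ref{sec:decay}, $F$ is a solution given by Theorem \ref{thm:HST}, and $\eps>0$ is a small number such that $|F_0-\mu|\le\eps\la v\ra^{-k}$.

\subsection{Bulk and tail}
Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a constant $\Lambda$, to be chosen in Lemma \ref{lem:K}, set
\[
K:=\Lambda\,\mathfrak n^{\nu/3}\chi(\Lambda F/\mathfrak n),\qquad\mathfrak n(t):=\|F(t)\|_{L^2_{x,v}}^2 .
\]
The tail $H$ is the solution of
\begin{equation}\label{eq:H}
\partial_tH+v\cdot\nabla_xH=Q(F,H)-KH,\qquad H(0)=F_0-\mu .
\end{equation}
This is a linear equation with smooth coefficients and a nonnegative diffusion matrix, and it has a regular solution on $[0,t^*)$ by the classical theory \cite{OR}. The bulk $B:=F-H$ satisfies
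\begin{equation}\label{eq:B}
\partial_tB+v\cdot\nabla_xB=Q(F,B)+KH,\qquad B(0)=\mu .
\end{equation}
As long as $\rho$ and $T$ are positive, we define
\[
\rho=\iint B,\qquad\rho u=\iint vB,\qquad3\rho T=\iint|v-u|^2B,\qquad \MM=\MM_{\rho,u,T},\qquad g=B-\MM .
\]
Thus $F=\MM+g+H$, $g(0)=0$, and
\begin{equation}\label{eq:moments}
\iint(1,v,|v|^2)\,g\,dx\,dv=0 .
\end{equation}
Since $Q(\MM,\MM)=0$,
\begin{equation}\label{eq:g}
\partial_tg+v\cdot\nabla_xg=Q(F,g)+Q(g,\MM)+\Sr_0,\qquad\Sr_0:=Q(H,\MM)+KH-\partial_t\MM .
\end{equation}
We shall use the notation
\[
\theta=\sqrt T,\qquad w=\frac{v-u}\theta,\qquad\omega=\theta\la w\ra,\qquad G(t,x,w)=\theta^3F(t,x,v),
\]
\[
\Psi_{\alpha,\beta}=\omega^{-\alpha}(\omega+R)^{-\beta},\qquad\Psi=\Psi_{p,k-p},\qquad\delta=\theta^{-2-\gamma}R^{-q}.
\]

Until the end of Section \ref{sec:decay} we assume that, on an interval $[0,t_1]\subset[0,t^*)$,
\begin{equation}\label{eq:boot}
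\tfrac12\le\rho\le2,\qquad\tfrac12\le\theta\le2R,\qquad|H|\le\sqrt\eps\,\Psi,\qquad|g|\le\sqrt\eps\,\theta^{-3}\la w\ra^{-6}.
\end{equation}
All statements hold on $[0,t_1]$ for $\eps$ small enough. Neither the constants nor the smallness of $\eps$ depend on $F$ or $t_1$.

We record three consequences of \eqref{eq:boot}. Since $\Psi\le\theta^{-k}\la w\ra^{-k}$,
\begin{equation}\label{eq:G}
|G-\rho\mu(w)|\le C\sqrt\eps\,\la w\ra^{-k_0},\qquad k_0:=\min(k,6)>3 .
\end{equation}
Since $\theta\le2R$, we have $\omega+R\le3R\la w\ra$, and so
\begin{equation}\label{eq:delta}
\Psi_{\alpha,q}\ge3^{-q}\theta^{-\alpha}R^{-q}\la w\ra^{-\alpha-q},\qquad\delta=R^{3-k}(\theta/R)^{\nu-2}\le2R^{3-k}.
\end{equation}

\subsection{Preliminaries}

\begin{lem}\label{lem:K}
Let $M=M(p,k-p)$ be given by Lemma \ref{lem:barrier}. One can choose $\Lambda$, depending only on $k$ and $\gamma$, so that
\[
M\theta^\gamma\one_{|w|\le M}\le K\le C\theta^\gamma\one_{|w|\le C}.
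\]
\end{lem}

\begin{proof}
We have $F/\mathfrak n=G/\|G\|_{L^2}^2$ and $\mathfrak n^{\nu/3}=\theta^\gamma\|G\|_{L^2}^{2\nu/3}$. By \eqref{eq:G}, $\|G\|_{L^2}$ lies between two positive absolute constants, and $G\ge\mu(w)/4$ for $|w|\le M$ if $\eps$ is small. The lower bound follows for $\Lambda$ large. Where $K\neq0$ we have $G\ge\|G\|_{L^2}^2/\Lambda$, and then \eqref{eq:G} bounds $|w|$.
\end{proof}

The moments of the bulk are driven by the tail alone.

\begin{lem}\label{lem:param}
If $|H|\le\eta\Psi$ on $[0,t_1]$, then
\begin{equation}\label{eq:ode}
|\dot\rho|\le C\eta\,\theta^{-2}R^{-q},\qquad|\dot u|\le C\eta R^{-q-1},\qquad|\dot T|\le C\eta R^{-q},
\end{equation}
\begin{equation}\label{eq:S0}
|\Sr_0|\le C\eta\,\theta^{\gamma-3}\delta\,\la w\ra^2\mu(w).
\end{equation}
\end{lem}

\begin{proof}
For $j=1,2$, the Hardy--Littlewood rearrangement inequality gives
\[
\int|v-v_*|^{\gamma+j}\Psi_*\,dv_*\le\int|z|^{\gamma+j-p}(|z|+R)^{p-k}dz=CR^{3+\gamma+j-k}.
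\]
The last integral converges because $p<3+\gamma+j<k$. Hence
\begin{equation}\label{eq:abH}
|a*H|\le C\eta R^{-q},\qquad|b*H|\le C\eta R^{-q-1}.
\end{equation}
Next, $|H|\le\eta R^{p-k}\omega^{-p}$ and $\gamma-p=-7/2$. By rearrangement if $\gamma>-3$, and directly if $\gamma=-3$, we get $|c*H|\le C\eta\theta^{-1/2}R^{p-k}$. Lemma \ref{lem:K} gives the same bound for $\theta^3K|H|$. Since $\theta^{-1/2}R^{p-k}=\theta^{-2}R^{-q}(\theta/R)^{3/2}$, we obtain
\begin{equation}\label{eq:cH}
|c*H|+\theta^3K|H|\le C\eta\,\theta^{-1/2}R^{p-k}\le C\eta\,\theta^{-2}R^{-q}.
\end{equation}

In \eqref{eq:B} we write $Q(F,B)=Q(B,B)+Q(H,B)$. The first term conserves mass, momentum and energy, so
\begin{gather*}
\dot\rho=\iint KH,\qquad\rho\dot u=\iint\big\{2(b*H)B+(v-u)KH\big\},\\
3\rho\dot T=\iint\big\{2\operatorname{tr}(a*H)+4(b*H)\cdot(v-u)\big\}B+\iint(|v-u|^2-3T)KH .
\end{gather*}
By \eqref{eq:boot}, $\iint\la w\ra|B|\le C$. The support of $K$ has measure at most $C\theta^3$, and $|v-u|\le C\theta$ on it. Then \eqref{eq:ode} follows from \eqref{eq:abH}, \eqref{eq:cH} and $\theta\le2R$. For $\dot u$ we use the first bound in \eqref{eq:cH} and $\theta^{1/2}R^{p-k}=R^{-q-1}(\theta/R)^{1/2}$.

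Finally,
\[
|Q(H,\MM)|+|\partial_t\MM|\le C\Big(\frac{|a*H|}{\theta^2}+|c*H|+|\dot\rho|+\frac{|\dot u|}\theta+\frac{|\dot T|}{\theta^2}\Big)\theta^{-3}\la w\ra^2\mu(w).
\]
The bracket is at most $C\eta\theta^{-2}R^{-q}=C\eta\theta^\gamma\delta$. The term $KH$ is bounded by \eqref{eq:cH} and Lemma \ref{lem:K}.
\end{proof}

\subsection{A comparison principle}

\begin{lem}\label{lem:comp}
Let $(\alpha,\beta)$ be $(p,k-p)$ or $(N,q)$, and let $M=M(\alpha,\beta)$. Let $h$ be regular and satisfy
\[
\partial_th+v\cdot\nabla_xh=Q(F,h)-Vh+\Sr,\qquad V\ge M\theta^\gamma\one_{|w|\le M}.
\]
If $|h(0)|\le A\Psi_{\alpha,\beta}(0)$ and $|\Sr|\le A\omega^\gamma\Psi_{\alpha,\beta}$ on $[0,t_1]$, with $A>0$, then $|h|\le CA\Psi_{\alpha,\beta}$ on $[0,t_1]$.
\end{lem}

\begin{proof}
\step{Step 1. The barrier.}
Let $d=\alpha-\gamma-3>0$ and $\lambda=\nu d/(8\beta)$. Define
\[
\psi(t,v)=\omega^{-\alpha}(\omega^\nu+\lambda t)^{-\beta/\nu}\exp\Big(\int_0^tR(s)^{3+\gamma-k}ds\Big).
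\]
The function $R^{3+\gamma-k}=(1+t)^{-1-(k-3)/\nu}$ is integrable because $k>3$. Since also $\omega\ge1/2$, the function $\psi$ is comparable to $\Psi_{\alpha,\beta}$.

At a fixed time, $\psi$ is a multiple of the function of $w$ in Lemma \ref{lem:barrier}. We write $G=\rho\mu+(G-\rho\mu)$ and use \eqref{eq:scaling}, \eqref{eq:G} and Lemma \ref{lem:coef}(b). This gives
\[
Q(F,\psi)\le\Big\{\Big(-\frac d2+C\sqrt\eps\Big)\omega^\gamma+V\Big\}\psi .
\]
On the other hand,
\[
-\frac{\partial_t\psi}\psi\le(\alpha+\beta)\frac{|\partial_t\omega|}\omega+\frac d8\,\omega^\gamma-R^{3+\gamma-k}.
\]
We apply \eqref{eq:ode} with $\eta=\sqrt\eps$. Since $\nu>2$, we have $y+y^2\le2(1+y^\nu)$ for $y\ge0$, and so
\[
\frac{|\partial_t\omega|}\omega\le\frac{|\dot T|}{2\omega^2}+\frac{|\dot u|}\omega\le C\sqrt\eps\,R^{3+\gamma-k}\Big(\frac{R^2}{\omega^2}+\frac R\omega\Big)\le C\sqrt\eps\,\big(R^{3+\gamma-k}+\omega^\gamma\big).
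\]
For $\eps$ small we conclude that
\begin{equation}\label{eq:super}
\partial_t\psi-Q(F,\psi)+V\psi\ge\frac d4\,\omega^\gamma\psi .
\end{equation}

\step{Step 2. Conclusion.}
Take $A'=CA$ such that $|h(0)|<A'\psi(0)$ and $|\Sr|<\frac d4A'\omega^\gamma\psi$. Suppose that $|h|<A'\psi$ fails somewhere. Since $h$ decays faster than $\psi$, there is a first time, and a point, at which $e=\pm h-A'\psi$ vanishes. At that point $\partial_te\ge0$, $\nabla_xe=0$ and $D_v^2e\le0$. As $a*F\ge0$, we get
\[
\partial_te+v\cdot\nabla_xe-Q(F,e)+Ve\ge0 .
\]
By \eqref{eq:super}, the left-hand side is at most $|\Sr|-\frac d4A'\omega^\gamma\psi<0$, a contradiction.
\end{proof}

\section{Decay estimates}\label{sec:decay}

\subsection{Decay of the tail}

\begin{prop}\label{prop:tail}
We have $|H|\le C\eps\Psi$, so that \eqref{eq:ode} and \eqref{eq:S0} hold with $\eta=C\eps$. Moreover,
\begin{equation}\label{eq:theta}
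|\rho-\mathfrak m|\le C\eps R^{3-k},\qquad\tfrac34\le\theta\le\tfrac32R,\qquad\theta(s)\le\tfrac43\theta(t)\quad\text{for }s\le t .
\end{equation}
\end{prop}

\begin{proof}
The function $\Psi(0)$ is comparable to $\la v\ra^{-k}$. So the bound on $H$ follows from \eqref{eq:H}, Lemma \ref{lem:K} and Lemma \ref{lem:comp}.

Mass conservation gives $\rho=\mathfrak m-\iint H$, and $\int\Psi\,dv\le CR^{3-k}$ because $p<3<k$. This is the bound on $\rho$. Next, $|\dot T|\le C\eps R^{2+\gamma}$ and $\int_0^tR^{2+\gamma}\le\frac\nu2R^2$, whence $\theta\le\frac32R$.

To exclude cooling we use the entropy. We have
\[
\iint F\log F\,dx\,dv=\iint G\log G\,dx\,dw-3\mathfrak m\log\theta .
\]
Since $|\mathfrak m-1|\le C\eps$, \eqref{eq:G} gives $|G-\mu|\le C\sqrt\eps\la w\ra^{-k_0}$ with $k_0>3$. By dominated convergence, $\iint G\log G=\int\mu\log\mu+o(1)$ as $\eps\to0$, uniformly in $t$ and $F$. The entropy of $F$ does not increase, so $3\mathfrak m\log(\theta(s)/\theta(t))\le o(1)$ for $s\le t$. This gives the last inequality in \eqref{eq:theta}, and $s=0$ gives $\theta\ge3/4$.
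\end{proof}

\subsection{Decay of the bulk}

\begin{prop}\label{prop:bulk}
We have $|g|\le C\eps\,\delta\,\theta^{-3}\la w\ra^{-N}$.
\end{prop}

\begin{proof}
Since $g$ is regular, the quantity
\[
\Sigma:=\max_{[0,t_1]\times\T^3\times\R^3}\frac{\theta^3\la w\ra^6|g|}{\eps\delta}
\]
is finite. We first bound $g$ in terms of $\Sigma$, and then show that $\Sigma\le C$.

\step{Step 1. Gain of weight.}
Let $M=M(N,q)$ and $V=M\theta^\gamma\one_{|w|\le M}$. By \eqref{eq:g}, $g$ solves the equation of Lemma \ref{lem:comp} with $\Sr=Q(g,\MM)+\Sr_0+Vg$. Lemma \ref{lem:coef}(b), \eqref{eq:scaling} and \eqref{eq:S0} give
\[
|\Sr|\le C\eps(1+\Sigma)\,\theta^{-5}R^{-q}\la w\ra^2\mu(w)\le C\eps(1+\Sigma)\,\theta^{N-5-\gamma}\,\omega^\gamma\Psi_{N,q},
\]
where we used $\theta^{\gamma-3}\delta=\theta^{-5}R^{-q}$ and then \eqref{eq:delta}. Fix $t\le t_1$. By \eqref{eq:theta} we can apply Lemma \ref{lem:comp} on $[0,t]$ with $A=C\eps(1+\Sigma)\theta(t)^{N-5-\gamma}$. Since $\Psi_{N,q}\le\omega^{-N}R^{-q}$, we get
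\begin{equation}\label{eq:gain}
|g|\le C\eps(1+\Sigma)\,\theta^{-5-\gamma}R^{-q}\la w\ra^{-N}=C\eps(1+\Sigma)\,\delta\,\theta^{-3}\la w\ra^{-N}.
\end{equation}

\step{Step 2. Rescaling.}
Suppose that there are no constants $\eps_*,C>0$ such that $\Sigma\le C$ whenever $\eps\le\eps_*$. Then there is a sequence of solutions and intervals on which \eqref{eq:boot} holds, with $\eps_n\to0$ and $\Sigma_n\to\infty$. Let $(t_n,x_n,v_n)$ be a point where the maximum $\Sigma_n$ is attained. Let $\theta_n,u_n,\delta_n$ be the values of $\theta,u,\delta$ for the $n$-th solution at time $t_n$. We introduce the variables $(\tau,y,z)$ by
\[
t=t_n+\theta_n^\nu\tau,\qquad x=x_n+\theta_n^\nu\tau\,u_n+\theta_n^{1+\nu}y,\qquad v=u_n+\theta_nz .
\]
For $-\tau_n\le\tau\le0$, where $\tau_n=t_n\theta_n^{-\nu}$, we set
\[
h_n=\frac{\theta_n^3\,g}{\eps_n\Sigma_n\delta_n},\qquad G_n=\theta_n^3F,\qquad\MM_n=\theta_n^3\MM,\qquad\Sr_n=\frac{\theta_n^{3+\nu}\Sr_0}{\eps_n\Sigma_n\delta_n}.
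\]
For $\tau<-\tau_n$ we set $h_n=\Sr_n=0$ and $G_n=\MM_n=\mu$. Since $g(0)=0$, the function $h_n$ is locally Lipschitz on $\{\tau\le0\}$. By \eqref{eq:g} and \eqref{eq:scaling}, it satisfies there
\begin{equation}\label{eq:hn}
\partial_\tau h_n+z\cdot\nabla_yh_n=Q(G_n,h_n)+Q(h_n,\MM_n)+\Sr_n .
\end{equation}
It is periodic in $y$, with period $L_n=\theta_n^{-1-\nu}\le16$.

\step{Step 3. Uniform bounds.}
By \eqref{eq:ode} and \eqref{eq:delta}, $|\dot\theta|+|\dot u|\le C\eps_n\theta^{1-\nu}\delta\le C\eps_n\theta^{1-\nu}$. In particular $|\frac d{dt}\theta^\nu|\le C\eps_n$. Hence, for $|\tau|\le\min(\tau_n,\eps_n^{-1/2})$ and $n$ large,
\[
\Big|\frac{\theta(t)}{\theta_n}-1\Big|+\frac{|u(t)-u_n|}{\theta_n}+|\rho(t)-1|\le C\sqrt{\eps_n}.
\]
In the same range, $\theta_n\le2\theta(t)\le4R(t)$, so that
\[
\Big(\frac{R(t_n)}{R(t)}\Big)^\nu=1+\frac{\theta_n^\nu|\tau|}{R(t)^\nu}\le C\la\tau\ra,\qquad\text{and hence}\qquad\frac{\delta(t)}{\delta_n}\le C\la\tau\ra^{q/\nu}.
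\]
With \eqref{eq:gain}, \eqref{eq:S0} and \eqref{eq:G}, we deduce that, for $-\eps_n^{-1/2}\le\tau\le0$,
\begin{equation}\label{eq:unif}
|h_n|\le C\la\tau\ra^{q/\nu}\la z\ra^{-N},\qquad|\Sr_n|\le\frac C{\Sigma_n}\la\tau\ra^{q/\nu},\qquad|G_n-\mu|\le C\sqrt{\eps_n}\la z\ra^{-k_0}.
\end{equation}
In this range of $\tau$, $\MM_n\to\mu$ uniformly together with its derivatives in $z$. Finally, with $z_n=(v_n-u_n)/\theta_n$, we have $\la z_n\ra^6|h_n(0,0,z_n)|=1$. Since $N>6$, \eqref{eq:unif} shows that $(z_n)$ is bounded.

\step{Step 4. The limit.}
We write
\[
Q(G_n,h_n)=\nabla\cdot\big((a*G_n)\nabla h_n\big)-(b*G_n)\cdot\nabla h_n-(c*G_n)h_n .
\]
By \eqref{eq:unif} and Lemma \ref{lem:coef}, $a*G_n\to\bar a$ locally uniformly. The drift, the term $(c*G_n)h_n$ and the last two terms of \eqref{eq:hn} are locally bounded, uniformly in $n$. By Theorem \ref{thm:GIMV}, $(h_n)$ is equicontinuous on compact subsets of $(-\infty,0]\times\R^6$.

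Along a subsequence, $h_n\to h$ locally uniformly, $z_n\to z_\infty$ and $L_n\to L\in[0,16]$. By dominated convergence, $h$ solves \eqref{eq:lin} in the sense of distributions. Moreover $|h|\le C\la\tau\ra^{q/\nu}\la z\ra^{-N}$ and $h(0,0,z_\infty)\ne0$.

If $L>0$, then $h$ is $L$-periodic in $y$. If $L=0$, then $h$ does not depend on $y$, and we regard it as $1$-periodic. By \eqref{eq:moments}, the mean of $\int(1,z,|z|^2)h_n\,dz$ over a period cell vanishes. As $N>5$, this property passes to the limit in both cases. Lemma \ref{lem:liouville} gives $h=0$, a contradiction. So $\Sigma\le C$, and \eqref{eq:gain} concludes the proof.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $\eps>0$.

\step{Step 1. Regular data.}
Let $F_0$ be as in Theorem \ref{thm:HST}. For $\eps$ small, the inequalities \eqref{eq:boot} are strict at $t=0$. The functions $\rho$, $\theta$, $\|H/\Psi\|_{L^\infty}$ and $\|\theta^3\la w\ra^6g\|_{L^\infty}$ are continuous in time. On any interval $[0,t_1]$ where \eqref{eq:boot} holds, Propositions \ref{prop:tail} and \ref{prop:bulk} and \eqref{eq:delta} improve each of these inequalities. Therefore \eqref{eq:boot} holds on $[0,t^*)$. By \eqref{eq:G}, $\|F\|_{L^\infty_xL^1_v}+\|F\|_{L^\infty}$ is bounded, so $t^*=\infty$.

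The bounds \eqref{eq:param} are contained in \eqref{eq:ode} and \eqref{eq:theta}. We have $\Psi\le\Psi_{5+\gamma,q}$ because $p<5+\gamma$, and $\delta\theta^{-3}\la w\ra^{-N}\le C\Psi_{5+\gamma,q}$ by \eqref{eq:delta}. Hence $|H|+|g|\le C\eps\Psi_{5+\gamma,q}$, which is \eqref{eq:pointwise}.

\step{Step 2. General data.}
Let $j_n$ be a mollifier in $(x,v)$, and let $\chi_n(v)\in[0,1]$ be smooth compactly supported cutoffs tending to $1$. The functions
\[
F_0^n=\chi_n\,(j_n*F_0)+(1-\chi_n)\mu
\]
are nonnegative and converge to $F_0$ in $L^1$. For $n$ large they satisfy $|F_0^n-\mu|\le2\eps\la v\ra^{-k}$, so Step 1 provides global solutions $F^n$.

By \eqref{eq:ode}, their parameters are uniformly Lipschitz. By \eqref{eq:pointwise}, $F^n\le C\la v\ra^{-k}$ on bounded time intervals. By \eqref{eq:G}, $F^n\ge C^{-1}\theta^{-3}$ for $|w|\le1$, so the matrices $a*F^n$ are locally elliptic, uniformly in $n$. By Theorem \ref{thm:GIMV}, a subsequence of $(F^n)$ converges locally uniformly for $t>0$, and we may assume that the parameters converge locally uniformly as well. We pass to the limit in \eqref{eq:weak} by dominated convergence. The estimates \eqref{eq:pointwise} and \eqref{eq:param} are preserved.

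Finally, \eqref{eq:L1} follows from \eqref{eq:pointwise}. Indeed $\int\Psi_{5+\gamma,q}\,dv\le CR^{3-k}$ because $5+\gamma<3<k$, and $\theta^3\Psi_{5+\gamma,q}\le\delta\le2R^{3-k}$.
\end{proof}

\subsection{Uniqueness}
The difference of two solutions is estimated by duality, so that neither solution is differentiated. The use of a weak norm of the difference is related to the approach of \cite{AGS}.

\begin{prop}\label{prop:uniq}
Let $k>5$. There is $\eps_1>0$ such that two weak solutions $F_1,F_2$ with the same initial datum and with $|F_i-\mu|\le\eps_1\la v\ra^{-k}$ coincide.
\end{prop}

\begin{proof}
Fix $l\in(7/2,k-3/2)$ and let $m=\la v\ra^l$. Put $f_i=F_i-\mu$ and $f=F_1-F_2$. Then $\|f_i\|_{L^2_v(m)}\le C\eps_1$ for almost every $(t,x)$. Let $s\ge0$ be such that $f=0$ for $t<s$, and let $t_0\in(0,1]$. We denote by $\|\cdot\|_\pm$ the norm of $L^2(m^{\pm1})$ on $(s,s+t_0)\times\T^3\times\R^3$.

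\step{Step 1. The dual problem.}
For $\zeta\in C_c^\infty((s,s+t_0)\times\T^3\times\R^3)$, let $\phi$ be the regular solution of
\[
\partial_t\phi+v\cdot\nabla_x\phi+\bar a:D^2\phi=\zeta,\qquad\phi=0\ \text{ for }t\ge s+t_0 .
\]
We have
\[
\int(\bar a:D^2\phi)\,\phi\,m^{-2}=-\int|P\nabla\phi|^2m^{-2}+\frac12\int\phi^2\,\partial_{ij}(\bar a_{ij}m^{-2}),
\]
and $|\partial_{ij}(\bar a_{ij}m^{-2})|\le Cm^{-2}$. Gr\"onwall's lemma gives
\begin{equation}\label{eq:dual1}
\int_{s-1}^{s+t_0}\!\!\iint\big(\phi^2+|P\nabla\phi|^2\big)m^{-2}\le Ct_0\|\zeta\|_-^2 .
\end{equation}
We claim that also
\begin{equation}\label{eq:dual2}
\|PD^2\phi\,P\|_-\le C\|\zeta\|_- .
\end{equation}

Let $r\in(0,1)$, let $v_j$ run over $\frac r2\mathbb Z^3$, and put $P_j=P(v_j)$. We apply Lemma \ref{lem:coef}(c) at the point $v_j$ to the function $\mu(\cdot+v-v_j)-\mu$. This gives
\begin{equation}\label{eq:slow}
|P_j^{-1}(\bar a(v)-\bar a(v_j))P_j^{-1}|\le Cr\qquad\text{for }|v-v_j|\le r .
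\end{equation}
Let $\chi_j$ be translates of one cutoff, with $\chi_j=1$ for $|v-v_j|\le r/2$ and $\chi_j=0$ for $|v-v_j|\ge r$. Let $\vartheta(t)$ be a cutoff equal to $1$ for $t\ge s$ and to $0$ for $t\le s-1$. We apply \eqref{eq:bouchut} to $\phi_j=\vartheta\chi_j\phi$ with $P_0=P_j$. Since $P$ is bounded, \eqref{eq:slow} yields
\[
\|P_jD^2\phi_jP_j\|_{L^2}\le Cr\|P_jD^2\phi_jP_j\|_{L^2}+C_r\big\|(|\zeta|+|\phi|+|P\nabla\phi|)\one_{|v-v_j|\le r,\ t\ge s-1}\big\|_{L^2}.
\]
We fix $r$ so small that the first term on the right is absorbed and that $\frac12\bar a(v_j)\le\bar a(v)\le2\bar a(v_j)$ in \eqref{eq:slow}. We then square, multiply by $m(v_j)^{-2}$ and sum over $j$. The balls of radius $r/2$ cover $\R^3$, and those of radius $r$ have bounded overlap. With \eqref{eq:dual1}, this proves \eqref{eq:dual2}.

\step{Step 2. The difference.}
We have $Q(F_1,F_1)-Q(F_2,F_2)=Q(F_1,f)+Q(f,f_2)+Q(f,\mu)$. Taking $\phi$ as test function in \eqref{eq:weak}, we find
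\[
\iiint f\zeta=-\iiint\big\{U:D^2\phi+J\cdot\nabla\phi+Q(f,\mu)\phi\big\},
\]
where the integrals are over $s<t<s+t_0$ and
\[
U=(a*f_1)f+(a*f)f_2,\qquad J=2(b*F_1)f+2(b*f)f_2 .
\]
Lemma \ref{lem:coef}(c) gives $\|P^{-1}UP^{-1}\|_+\le C\eps_1\|f\|_+$. The kernels $a$ and $c$ are sums of a finite measure and a bounded function, so $\|Q(f,\mu)\|_+\le C\|f\|_+$.

For $J$ we use $|P^{-1}|\le C\la v\ra^{\nu/2}$. By Lemma \ref{lem:coef}(b), $P^{-1}(b*F_1)$ is bounded. Since $1<\nu-1\le2$,
\[
|b*f|\le C\big(|z|^{1-\nu}\one_{|z|\le1}\big)*|f|+C\la v\ra^{1-\nu}\|f\|_{L^1_v(\la v\ra^2)} .
\]
The convolution on the right is bounded on $L^2_v$, and $L^2_v(m)\subset L^1_v(\la v\ra^2)$. Moreover $\la v\ra^{\nu/2}m|f_2|\le\la v\ra^{\nu/2+l-k}\le1$, and $\la v\ra^{1-\nu/2+l-k}\in L^2$. Hence $\|P^{-1}J\|_+\le C\|f\|_+$.

With \eqref{eq:dual1} and \eqref{eq:dual2}, we arrive at
\[
\Big|\iiint f\zeta\Big|\le C(\eps_1+\sqrt{t_0})\,\|f\|_+\|\zeta\|_- .
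\]
For $\eps_1$ and $t_0$ small, independently of $s$, this forces $\|f\|_+=0$. We start from $s=0$ and iterate.
\end{proof}

\subsection{The finite energy case}
Let $F$ be the solution constructed above. The coefficients $a*F$ and $b*F$ are bounded. By dominated convergence and symmetrization, \eqref{eq:weak} implies that
\begin{equation}\label{eq:sym}
\frac d{dt}\iint F\phi=\iint F\,\partial_t\phi+\frac12\iiint FF_*\,W_\phi\,dx\,dv\,dv_*,
\end{equation}
\[
W_\phi(v,v_*):=a(v-v_*):(D^2\phi+D^2\phi_*)+2b(v-v_*)\cdot(\nabla\phi-\nabla\phi_*),
\]
for every smooth $\phi(t,v)$ which is bounded together with its derivatives. The same holds for $\phi=v$ if $k>4$, and for $\phi=|v|^2$ if $k>5$. Since $W_\phi=0$ for these two functions, momentum is conserved if $k>4$ and energy is conserved if $k>5$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
When $k>5$, the bounds \eqref{eq:param} on $\dot u$ and $\dot T$ are integrable in time, so $|\rho-1|+|u|+|T-1|\le C\eps$. With \eqref{eq:pointwise}, we get $|F-\mu|\le C\eps\la v\ra^{-k}$. Uniqueness follows from Proposition \ref{prop:uniq} once $C\eps_0\le\eps_1$.

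Assume that $F_0$ has the mass, momentum and energy of $\mu$. By \eqref{eq:pointwise}, $\iint\la v\ra^2|F-\MM|\to0$, so the conservation laws give $(\rho,u,T)\to(1,0,1)$. Integrating \eqref{eq:param} from $t$ to $\infty$, we find
\begin{equation}\label{eq:limit}
|\rho-1|\le C\eps R^{3-k},\qquad|u|\le C\eps R^{4-k},\qquad|T-1|\le C\eps R^{5-k}.
\end{equation}
Together with \eqref{eq:L1}, this proves \eqref{eq:rate}.
\end{proof}

\section{The law of the temperature}\label{sec:T}

\begin{proof}[Proof of Theorem \ref{thm:T}]
If $k>4$, the momentum is conserved and vanishes, and $\iint\la v\ra|F-\MM|\to0$ by \eqref{eq:pointwise}. So $u\to0$ in that case. For all $k>3$, integrating \eqref{eq:param} then gives $|u|\le CR^{4-k}\log(1+R)$ and $T\le C+CR^{5-k}\log(1+R)$. Hence there is $\sigma>0$ such that
\begin{equation}\label{eq:small}
\theta+|u|\le CR^{1-\sigma},\qquad|u|^2=o(R^{5-k}).
\end{equation}

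\step{Step 1. The test function.}
Fix $\eta\in(0,1)$ and a smooth function $Z$ with $0\le Z(s)\le s_+^{2/\nu}$, such that $Z(s)=0$ for $s\le\eta$ and $Z(s)=s^{2/\nu}$ for $s\ge2\eta$. Let $t_1$ be large, depending on $\eta$, and put $R_1=t_1^{1/\nu}$ and $r_0=\eta^{1/\nu}R_1$. For $0\le t\le t_1$ we define
\[
\zeta(t,v)=R_1^2\,Z\Big(\frac{|v|^\nu-2\nu(t_1-t)}{t_1}\Big),\qquad\phi=|v|^2-\zeta .
\]
The function $\zeta$ vanishes for $|v|\le r_0$. Since $\nu>2$, the function $R_1^{-2}\phi$ is a fixed function of $(t/t_1,v/R_1)$, bounded together with all its derivatives. In particular
\[
|\partial_t\phi|\le C_\eta R_1^{2+\gamma},\qquad|D^2\zeta|\le C_\eta,\qquad|\nabla\zeta|\le C_\eta|v|,\qquad|W_\phi|\le C_\eta|v-v_*|^{\gamma+2}.
\]
We have $W_\phi=-W_\zeta$, which vanishes when $|v|,|v_*|\le r_0$. For $|v_*|\le r_0/2$,
\[
W_\phi(v,v_*)=-a(v-v_*):D^2\zeta(v)-2b(v-v_*)\cdot\nabla\zeta(v),
\]
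and this is zero unless $|v|\ge r_0$. Writing $\zeta'$ for the radial derivative, we deduce that
\begin{equation}\label{eq:W}
W_\phi(v,0)=2|v|^{\gamma+1}\zeta'=-\partial_t\phi,\qquad|W_\phi(v,v_*)-W_\phi(v,0)|\le C_\eta R_1^{\gamma+1}|v_*| .
\end{equation}

\step{Step 2. Approximate conservation.}
Let $F^i=F\one_{|v|\le r_0/2}$ and $F^o=F-F^i$. By \eqref{eq:small}, for $t\le t_1$ and $|v|\ge r_0/2$ we have $|v-u|\ge|v|/2$, and $\MM\le|v|^{-l}$ for any given $l$ once $t_1$ is large. Then \eqref{eq:pointwise} gives $F^o\le C_\eta(R_1+|v|)^{-k}$. Using also \eqref{eq:param}, \eqref{eq:L1} and \eqref{eq:small}, we have, for all $x$, $v$ and $0<t\le t_1$,
\begin{gather*}
\int F^o_*\,dv_*\le C_\eta R_1^{3-k},\qquad\int|v-v_*|^{\gamma+2}F^o_*\,dv_*\le C_\eta R_1^{5+\gamma-k},\\
\Big|1-\int F^i_*\,dv_*\Big|\le C_\eta R(t)^{3-k},\qquad\int|v_*|F^i_*\,dv_*\le CR_1\big(R_1^{-\sigma}+R(t)^{3-k}\big).
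\end{gather*}
By \eqref{eq:sym} and \eqref{eq:W},
\begin{align*}
\frac d{dt}\iint F\phi={}&\iint F^o\,\partial_t\phi\,\Big(1-\int F^i_*\,dv_*\Big)+\iiint F^oF^i_*\big(W_\phi(v,v_*)-W_\phi(v,0)\big)\\
&+\frac12\iiint F^oF^o_*\,W_\phi .
\end{align*}
Each of the three terms is bounded by $C_\eta R_1^{5+\gamma-k}(R_1^{-\sigma}+R(t)^{3-k})$. The mean of the last factor over $[0,t_1]$ tends to $0$, and $t_1R_1^\gamma=1$. Therefore, for fixed $\eta$,
\begin{equation}\label{eq:cons}
\iint F(t_1)\phi(t_1)=\iint F_0\,\phi(0)+o(R_1^{5-k}).
\end{equation}

\step{Step 3. The two ends.}
In this step $C$ does not depend on $\eta$. The function $\phi(0)$ differs from the bracket in the definition \eqref{eq:E} of $\EE(t_1)$ by at most $(2\eta)^{2/\nu}R_1^2$, and only where $|v|\ge R_1$. Since $F_0\le C|v|^{-k}$,
\[
\Big|\iint F_0\,\phi(0)-\EE(t_1)\Big|\le C\eta^{2/\nu}R_1^{5-k}.
\]
At time $t_1$ we have $0\le\phi\le|v|^2$, with $\phi=|v|^2$ for $|v|\le r_0$ and $\phi=0$ for $|v|\ge2r_0$. By \eqref{eq:small} and \eqref{eq:param},
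\[
\int\MM\phi\,dv=\rho(3T+|u|^2)+o(R_1^{5-k})=3T(t_1)+o(R_1^{5-k}).
\]
By \eqref{eq:pointwise},
\[
\iint|F-\MM|\,\phi\le CR_1^{-q}\,r_0^2\int_{|z|\le3r_0}|z|^{-5-\gamma}dz\le C\eta R_1^{5-k}.
\]
Inserting these estimates in \eqref{eq:cons}, we obtain
\[
\limsup_{t_1\to\infty}R_1^{k-5}\,|3T(t_1)-\EE(t_1)|\le C\eta^{2/\nu}.
\]
We conclude by letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
We have $\EE(0)=0$ and
\[
\EE'(t)=4\iint_{|v|^\nu>2\nu t}(|v|^\nu-2\nu t)^{\frac2\nu-1}F_0
\sim16\pi A\,(2\nu t)^{\frac{5-k}\nu-1}\int_1^\infty(r^\nu-1)^{\frac2\nu-1}r^{2-k}dr .
\]
With the substitution $s=r^{-\nu}$, the last integral equals $\frac1\nu\Gamma(\frac2\nu)\Gamma(1+\frac{k-5}\nu)/\Gamma(1+\frac{k-3}\nu)$. Its value is $1/2$ when $k=5$.

Integrating from $0$ to $t$ gives $\EE(t)\sim3\kappa t^{(5-k)/\nu}$ if $k<5$, and $\EE(t)\sim\frac{4\pi A}\nu\log t$ if $k=5$. By \eqref{eq:L1}, $\|F(t)\|_{L^\infty}\le CT^{-3/2}$. So (a) follows from Theorem \ref{thm:T}.

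In case (b), $\EE(\infty)=3$. Integrating from $t$ to $\infty$ and using Theorem \ref{thm:T}, we get $T(t)-1\sim\kappa t^{(5-k)/\nu}$. By \eqref{eq:L1} and \eqref{eq:limit},
\[
F(t)-\mu=(T-1)\,\frac{|v|^2-3}2\,\mu+O\big(R^{4-k}+|T-1|^2\big)
\]
in $L^1\cap L^\infty$, which proves (b).
\end{proof}

\end{document}
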